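\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Inheritance of the semimartingale property\\ under enlargement of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

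\begin{document}
\maketitle

\begin{abstract}
We determine the processes that remain semimartingales in every enlargement of the filtration in which a given semimartingale $X$ does. Up to a term of finite variation, they are exactly the stochastic integrals of $X$ with locally bounded integrands. A parallel theorem treats the enlargements in which $X$ remains a local martingale. These results answer a question of Karandikar and Rao in the negative: a martingale can remain a martingale while its continuous and purely discontinuous parts both cease to be semimartingales. We give a necessary and sufficient condition for this to be possible. For a L\'evy martingale, it is that there be a Brownian component and jumps of infinite variation. We also show that hypothesis (H$'$) cannot be tested on countably many semimartingales, unless all local martingales have finite variation.
\end{abstract}

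\section{Introduction}

Whether a process is a semimartingale depends on the information available to the observer. By Stricker's theorem the property persists in any smaller filtration to which the process is adapted, but it may be lost in a larger one. The study of this loss goes back to It\^o \cite{Ito}, Barlow \cite{Barlow}, Jeulin and Yor \cite{JY,Jeulin} and Jacod \cite{Jacod}. It is now a standard tool in models of insider trading and default, see \cite{AJ}. Most results concern a specific enlargement $\GG$ of a filtration $\FF$ and give conditions for \emph{hypothesis} (H$'$), which says that all $\FF$-semimartingales are $\GG$-semimartingales.

When (H$'$) fails, some semimartingales survive and others do not. If $X$ survives, then so does
\begin{equation}\label{intro}
Y=H\cdot X+A
\end{equation}
whenever $H$ is predictable and locally bounded and $A$ has finite variation. Jeulin and Yor \cite{JY} showed that the restriction on $H$ cannot be dropped. A Brownian motion $B$ remains a semimartingale when $B_1$ is revealed at time $0$, but some of its stochastic integrals do not.

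Other processes are attached to $X$ in an equally canonical way. A local martingale has a unique decomposition
\begin{equation}\label{cd}
X=X_0+X^c+X^d
\end{equation}
into a continuous and a purely discontinuous local martingale. The bracket $\br{X^c}$ and the jumps of $X^d$ can be read from the path of $X$, so they do not depend on the filtration. If the jumps are summable, then neither does $X^c$, up to a process of finite variation \cite[Section~6]{KR}. Karandikar and Rao \cite[Section~9, Question~1]{KR} posed the general case as an open problem, and expected a positive answer. We state their problem first, and then the general problem behind it.
\begin{enumerate}
\item[Q1.] If an $\FF$-local martingale $X$ is a semimartingale in another filtration $\GG$, must $X^c$ and $X^d$ be $\GG$-semimartingales?
\item[Q2.] Which processes are semimartingales in \emph{every} enlargement of $\FF$ in which $X$ is a semimartingale?
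\end{enumerate}

We show that the answer to Q2 is the class \eqref{intro} and nothing more. No assumption is made on $\FF$ or on $X$. It follows that the answer to Q1 is negative, even if $\GG$ contains $\FF$ and $X$ remains a martingale. The sum of a Brownian motion and an independent symmetric $\alpha$-stable L\'evy process with $1<\alpha<2$ is a counterexample.

The proof constructs an enlargement for each $Y$ that is not of the form \eqref{intro}. An analysis of jumps shows that certain convex sets of processes of that form have no other limit points. Duality then yields a martingale $N$ with small jumps that is strongly correlated with $Y$ and almost uncorrelated with $X$. Revealing random signs biased by the increments of $N$ gives $Y$ a large drift and $X$ a small one. This operation is repeated infinitely often.

Section~\ref{s-pre} fixes the notation and collects standard facts. The main results, Theorems~\ref{thmS} and~\ref{thmM}, are stated and proved in Section~\ref{s-main}. Section~\ref{s-app} answers Q1 with an exact criterion, specializes it to L\'evy processes, and applies the main results to hypothesis (H$'$).

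\section{Preliminaries}\label{s-pre}

Let $(\Omega,\F,\P)$ be a complete probability space with a filtration $\FF=(\F_t)_{t\ge0}$. All filtrations satisfy the usual conditions, and our general references are \cite{DM,JS,Protter}. A process has \emph{finite variation} if it is adapted and c\`adl\`ag with paths of finite variation on compact intervals. We write $\Var(A)$ for the total variation of $A$ on $[0,\infty)$. For a semimartingale $Z$, we write $Z^T$ for $Z$ stopped at $T$, and $Z^c$ for its continuous martingale part. Subtracting the sum of the jumps shows that
\begin{equation}\label{fv}
Z\text{ has finite variation}\iff Z^c=0\ \text{ and }\ \sum_{s\le t}|\Delta Z_s|<\infty\ \text{ a.s.\ for all }t.
\end{equation}

For $p=1,2$, let $\HH^p$ be the Banach space of martingales $Z$ with $Z_0=0$ and $\|Z\|_p=(\E[Z]_\infty^{p/2})^{1/p}<\infty$. Every continuous linear functional on $\HH^1$ has the form $Z\mapsto\E[Z,N]_\infty$ for a BMO martingale $N$ with $N_0=0$. Such an $N$ belongs to $\HH^2$ and has bounded jumps, and $[Z,N]$ has integrable variation for all $Z\in\HH^1$, see \cite[Ch.~VII]{DM}. The compensator of $[Z,N]$ is denoted by $\br{Z,N}$.

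We use two classes of integrands. Given a countable family $X=(X^i)$ of semimartingales, a predictable family $H=(H^i)$ is \emph{locally bounded} if there are stopping times $T_n\uparrow\infty$ such that each $H\1_{(0,T_n]}$ is bounded and has only finitely many nonzero coordinates. Then $H\cdot X=\sum_iH^i\cdot X^i$ is well defined.

If $X=(X^1,\dots,X^d)$ is a local martingale, write
\begin{equation}\label{gamma}
Q=\sum_i[X^i],\qquad d[X^i,X^j]=\gamma^{ij}\,dQ,
\end{equation}
where $\gamma$ is an optional process of nonnegative definite matrices of trace one. Let $L^1(X)$ consist of the predictable $H$ with $\E(\int_0^\infty|\gamma^{1/2}H|^2dQ)^{1/2}<\infty$, and let $L^1_{\rm loc}(X)$ be the localized class. For $H\in L^1(X)$, the vector integral $H\cdot X$ is the $\HH^1$-limit of $(H\1_{\{|H|\le n\}})\cdot X$. Its quadratic variation is $\int|\gamma^{1/2}H|^2dQ$ and its jumps are $H^\top\Delta X$, see \cite{SC}.

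\medskip\noindent{\sc Definition} (enlargement): An \emph{enlargement} of $\FF$ is a filtration $\GG=(\G_t)$ on an extension of $(\Omega,\F,\P)$ such that $\F_t\subseteq\G_t$ for all $t$. Objects on $\Omega$ are identified with their lifts to the extension. The enlargement is \emph{initial} if it is the smallest filtration containing $\FF$ for which a given random variable $S$ is $\G_0$-measurable.
\medskip

If $Z$ is a semimartingale in both $\FF$ and $\GG$, then $[Z]$ is the same in the two filtrations. So is $H\cdot Z$, for every locally bounded $\FF$-predictable $H$, see \cite[Theorem~VIII.13]{DM}.

We call an enlargement \emph{finite} if it is defined on $\Omega\times E$, with $E$ a finite set, by $\G_t=\F_t\otimes2^E$ and the measure $p_e(\omega)\P(d\omega)$ on $\Omega\times\{e\}$. Here the $p_e$ are required to be bounded away from zero and to satisfy $\sum_ep_e=1$. A finite enlargement of a finite enlargement is finite. We need three further facts.
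\begin{enumerate}[(F1)]
\item The sections $T(\cdot,e)$ of a $\GG$-stopping time are $\FF$-stopping times. The sections $H(\cdot,e)$ of a $\GG$-predictable process are $\FF$-predictable.
\item Every $\FF$-semimartingale $X$ is a $\GG$-semimartingale, and $(H\cdot X)(\cdot,e)=H(\cdot,e)\cdot X$ for bounded $\GG$-predictable $H$. Indeed, the new measure is equivalent to the product of $\P$ and the uniform law on $E$. If $X$ is a local martingale in both filtrations and $H\in L^1(X)$ in $\GG$, then $H(\cdot,e)\in L^1(X)$ in $\FF$, and the same identity follows by truncation.
\item Let $Z\in\HH^2$ have canonical decomposition $Z=\tilde Z+B$ in $\GG$. Then $\|\tilde Z\|_2\le2\|Z\|_2$. Indeed, $\Delta B_T=\E[\Delta Z_T\mid\G_{T-}]$ at predictable times $T$, so that $\E[B]_\infty\le\E[Z]_\infty$.
\end{enumerate}

\section{Inheritance of the semimartingale property}\label{s-main}

Our two main theorems differ in what the enlargement is required to preserve.

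\begin{theorem}\label{thmS}
Let $X=(X^i)$ be a finite or countable family of $\FF$-semimartingales, and let $Y$ be an $\FF$-semimartingale. The following are equivalent.
\begin{enumerate}[(a)]
\item $Y$ is a semimartingale in every enlargement of $\FF$ in which all the $X^i$ are semimartingales.
\item There are a locally bounded predictable $H$ and a process $A$ of finite variation such that
\begin{equation}\label{rep}
Y=H\cdot X+A.
\end{equation}
\end{enumerate}
If (b) fails, then (a) fails for an initial enlargement.
\end{theorem}

\begin{theorem}\label{thmM}
Let $X=(X^1,\dots,X^d)$ be an $\FF$-local martingale, and let $Y$ be an $\FF$-semimartingale. The following are equivalent.
\begin{enumerate}[(a)]
\item $Y$ is a semimartingale in every enlargement of $\FF$ in which $X$ is a local martingale.
\item The representation \eqref{rep} holds with $H\in L^1_{\rm loc}(X)$ and $A$ of finite variation.
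\end{enumerate}
If (b) fails, then (a) fails for an initial enlargement.
\end{theorem}

\begin{remark}
The enlargements constructed below use auxiliary randomness, and we do not claim that they can always be realized on $\Omega$ itself. This is immaterial for Q1, since $\FF$ and $X$ may be placed on the extension from the start.
\end{remark}

\begin{example}
Let $X$ be a continuous local martingale and $Y=\theta\cdot X$. Then \eqref{rep} forces $H=\theta$ almost everywhere for $d\br{X}\,d\P$. Thus $\theta\cdot X$ survives every enlargement that $X$ survives if and only if $\theta$ has a locally bounded version. The phenomenon found by Jeulin and Yor \cite{JY} for one enlargement and certain integrands therefore occurs for every integrand without such a version.
\end{example}

\begin{proof}[Proof of Theorems~\ref{thmS} and~\ref{thmM}]
In Theorem~\ref{thmS}, (b) implies (a) because integrals of locally bounded integrands are the same in both filtrations. In Theorem~\ref{thmM}, $H$ also belongs to $L^1_{\rm loc}(X)$ in $\GG$, and truncation shows that the two integrals agree.

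We prove the converse implications together, referring to them as \emph{Case S} and \emph{Case M}. In Case~S we index the family by $\N$, adding zeros if necessary. Assume that (b) fails. The construction has six steps.

\medskip
\emph{Step 1: Reductions.}
In Case~S we subtract a process of finite variation from each $X^i$ and obtain a local martingale null at $0$ with bounded jumps \cite[Proposition~I.4.17]{JS}. In Case~M we subtract $X_0$. Each $X^i$ is now locally in $\HH^p$, with $p=2$ in Case~S and $p=1$ in Case~M. Take a localizing sequence $0=T_0\le T_1\le\cdots$ for $X^i$ and put
\[
\vartheta=\sum_{j\ge1}2^{-j}\big(1+\|(X^i)^{T_j}\|_p\big)^{-1}\1_{(T_{j-1},T_j]}.
\]
Both $\vartheta$ and $1/\vartheta$ are locally bounded, so replacing $X^i$ by $\vartheta\cdot X^i$ affects neither (a) nor (b). Thus we may assume that $X^i\in\HH^p$ for all $i$. We may also assume that $Y$ is a local martingale null at $0$ with bounded jumps.

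In Case~S, call a predictable $H$ \emph{admissible} if it is bounded and has finitely many nonzero coordinates. In Case~M, call it admissible if $H\in L^1(X)$. Call a stopping time $T$ \emph{good for $Y$} if $Y^T-H\cdot X$ has finite variation for some admissible $H$. Since
\[
Y^{T\vee T'}=Y^T+\1_{(T,\infty)}\cdot Y^{T'},
\]
the maximum of two good times is good. If good times $T_n$ increase to $\infty$, then pasting their integrands on the intervals $(T_{n-1},T_n]$ gives (b).

Choose bounded stopping times $R_n\uparrow\infty$ with $Y^{R_n}\in\HH^2$. Suppose that for each $n$ some $T_n$ is good for $Y^{R_n}$ and satisfies $\P(T_n<\infty)\le2^{-n}$. Then the times $T_n\wedge R_n$ are good for $Y$ and tend to $\infty$ a.s. Their running maxima would give (b), which is excluded. Replacing $Y$ by a suitable $Y^{R_n}$, we may therefore assume that $Y\in\HH^2$, that $Y$ is constant after a deterministic time $t_0$, and that for some $\delta>0$
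\begin{equation}\label{obs}
\P(T<\infty)>\delta\qquad\text{for every stopping time $T$ that is good for }Y.
\end{equation}

Steps 2--4 are valid on any filtered space. They will be applied to enlargements of $\FF$ in Step~5.

\medskip
\emph{Step 2: Limits of processes of the form \eqref{rep}.}
For $b>0$ let
\[
\mathcal V_b=\{Z\in\HH^1:\E\Var(Z)\le b\}.
\]
Let $X$ have finitely many coordinates, all in $\HH^1$, and suppose that
\[
U_k=H_k\cdot X+Z_k\longrightarrow U\ \text{ in }\HH^1,\qquad H_k\in L^1(X),\quad Z_k\in\mathcal V_b.
\]
We claim that $U-H\cdot X$ has finite variation for some $H\in L^1(X)$, and that $H$ can be taken bounded if the $H_k$ are uniformly bounded.

We identify $H$ from the jumps and the continuous part of $U$, and then check that the remainder has finite variation. Identification through jumps is used for infinitely divisible semimartingales in \cite{BR}, and convex combinations of $\HH^1$-bounded sequences are studied in \cite{DS}.

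With $Q$ and $\gamma$ as in \eqref{gamma}, define a finite measure on $\R_+\times\Omega$ by
\[
\mu(F)=\E\Big[(1+Q_\infty)^{-1}\int_0^\infty\1_F\,dQ\Big].
\]
A measurable set is $\mu$-null exactly when almost all of its sections are $dQ$-null. We have $\int|\Delta Z_k|\,d\mu\le\E\sum_t|\Delta Z_k(t)|\le b$. By Koml\'os's theorem \cite{Komlos}, some subsequence of $(\Delta Z_k)$ has Ces\`aro means that converge $\mu$-a.e. The corresponding means of $(U_k,H_k,Z_k)$ satisfy the same hypotheses. So we may assume that $\Delta Z_k$ converges $\mu$-a.e. Passing to a subsequence, we may also assume that $\sum_k\|U_k-U\|_1<\infty$. Then
\begin{equation}\label{fast}
\sum_k[U_k-U]_\infty^{1/2}<\infty\qquad\text{a.s.}
\end{equation}

We first show that $\gamma^{1/2}H_k$ converges $\mu$-a.e. On $\{\Delta X\ne0\}$ we have $\gamma=\Delta X\Delta X^\top/|\Delta X|^2$, and $H_k^\top\Delta X=\Delta U_k-\Delta Z_k$ converges by \eqref{fast}. On $\{\Delta X=0\}$ the measure $dQ$ is its continuous part $dQ^c$. Since $Z_k^c=0$,
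\[
\int_0^\infty|\gamma^{1/2}(H_{k+1}-H_k)|^2\,dQ^c=\br{U_{k+1}^c-U_k^c}_\infty\le[U_{k+1}-U_k]_\infty.
\]
Hence, by \eqref{fast}, almost surely $\gamma^{1/2}H_k$ converges both in $L^2(dQ^c)$ and $dQ^c$-a.e.

Next we obtain a predictable limit. Let $\kappa(t,\omega;dg)$ be a regular conditional distribution, under $\mu$, of $\gamma$ given the predictable $\sigma$-field. Put $\bar\gamma=\int g\,\kappa(dg)$, and let $\Pi$ be the orthogonal projection onto the range of $\bar\gamma$. Then $\Pi$ is predictable, and
\[
\int\operatorname{tr}\big((I-\Pi)\gamma(I-\Pi)\big)\,d\mu=\int\operatorname{tr}\big((I-\Pi)\bar\gamma(I-\Pi)\big)\,d\mu=0.
\]
So we may replace $H_k$ by $\Pi H_k$ without changing $H_k\cdot X$ or increasing $|H_k|$.

For $\mu$-a.e.\ $(t,\omega)$, the sequence $g^{1/2}H_k(t,\omega)$ converges for $\kappa(t,\omega;\cdot)$-a.e.\ $g$. The linear space
\[
\{v:\ v^\top H_k(t,\omega)\text{ converges}\}
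\]
thus contains the range of $\kappa$-almost every $g$, and hence the range of $\bar\gamma$. As $H_k$ lies in that range, $H_k$ converges $\mu$-a.e. Let $H$ be the limit where it exists, and $0$ elsewhere.

Almost surely, $\Delta Z_k\to\Delta U-H^\top\Delta X$ at all times. By Fatou's lemma,
\begin{equation}\label{jumps}
\E\sum_t|\Delta U_t-H_t^\top\Delta X_t|\le b.
\end{equation}
Also $\int_0^\infty|\gamma^{1/2}H|^2dQ^c=\lim_k\br{U_k^c}_\infty=\br{U^c}_\infty$. Minkowski's inequality now gives
\[
\Big(\int_0^\infty|\gamma^{1/2}H|^2dQ\Big)^{1/2}\le[U]_\infty^{1/2}+\sum_t|\Delta U_t-H_t^\top\Delta X_t|,
\]
so $H\in L^1(X)$. Both $\br{(H\cdot X)^c-U_k^c}_\infty$ and $\br{U^c-U_k^c}_\infty$ tend to zero a.s., whence $(H\cdot X)^c=U^c$. The claim follows from \eqref{jumps} and \eqref{fv}.

\medskip
\emph{Step 3: A separating martingale.}
Assume \eqref{obs}, and let $a,\varepsilon>0$ and $n\in\N$. We show that there is an $N\in\HH^2$ such that
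\begin{equation}\label{N1}
|\Delta N|\le\tfrac14,\qquad\P\big(\br{Y,N}_\infty\ge a\big)>\delta/2,
\end{equation}
and
\begin{equation}\label{N2}
\begin{aligned}
&\E\Var\br{X^i,N}\le\varepsilon\ \text{ for }i\le n&&\text{in Case S},\\
&\br{X^i,N}=0\ \text{ for all }i&&\text{in Case M}.
\end{aligned}
\end{equation}
The argument is a Hahn--Banach separation in the manner of Yan \cite{Yan}.

Put $b=\max(8a,a/\varepsilon)$. In Case~S let $\mathcal K$ be the set of sums $\sum_{i\le n}H^i\cdot X^i$ with $H^i$ predictable and $|H^i|\le b$. In Case~M let $\mathcal K=\{H\cdot X:H\in L^1(X)\}$. Define
\[
\Xi=\{\xi\in L^\infty:\ 0\le\xi\le1,\ \E\xi\ge1-\delta/2\},\qquad\mathcal C=\{\xi_-\cdot Y:\ \xi\in\Xi\},
\]
where $\xi_-$ is the left-limit process of the martingale $\xi_t=\E[\xi\mid\F_t]$. It is the predictable projection of $\xi$, so for $N$ in BMO
\begin{equation}\label{pair}
\E[\xi_-\cdot Y,N]_\infty=\E\int_0^\infty\xi_{t-}\,d\br{Y,N}_t=\E\big[\xi\br{Y,N}_\infty\big].
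\end{equation}
The set $\Xi$ is convex and weak$^*$ compact. By \eqref{pair}, $\mathcal C$ is convex and weakly compact in $\HH^1$.

The set $\mathcal C$ does not meet the closure of $\mathcal K+\mathcal V_b$. Otherwise Step~2 would give $\xi\in\Xi$ and an admissible $H$ such that $\xi_-\cdot Y-H\cdot X$ has finite variation. Let $T=\inf\{t:\xi_t\le1/2\}$. Integrating the bounded predictable process $\1_{(0,T]}/\xi_-$ shows that $T$ is good. But Doob's inequality gives $\P(T<\infty)\le2\E(1-\xi)\le\delta$, contrary to \eqref{obs}.

Hence some $N$ in BMO strictly separates $\mathcal C$ from $\mathcal K+\mathcal V_b$. Both $\mathcal K$ and $\mathcal V_b$ contain $0$. After rescaling $N$ we therefore have
\begin{equation}\label{sep}
\E[Z,N]_\infty\le a\le\E\big[\xi\br{Y,N}_\infty\big]\qquad\text{for all }Z\in\mathcal K\cup\mathcal V_b,\ \xi\in\Xi.
\end{equation}
If the event $\{\br{Y,N}_\infty<a\}$ had probability at least $1-\delta/2$, its indicator would belong to $\Xi$ and violate \eqref{sep}. This proves the second part of \eqref{N1}.

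In Case~S, take $H^i$ to be $b$ times the predictable sign of $d\br{X^i,N}$. Then \eqref{sep} gives $b\sum_{i\le n}\E\Var\br{X^i,N}\le a$. In Case~M the same inequality holds with any positive number in place of $b$, because $\mathcal K$ is a linear space. This proves \eqref{N2}.

To bound the jumps, let $T=\inf\{t:|\Delta N_t|>1/4\}$ and suppose that $\P(T<\infty)>0$. Put
\[
J=\frac{b\,\sgn(\Delta N_T)}{2\,\P(T<\infty)}\,\1_{[T,\infty)},
\]
and let $J^p$ be its compensator. Then $J-J^p\in\mathcal V_b$. By Yoeurp's lemma \cite[Proposition~I.4.49]{JS}, $[J^p,N]$ is a local martingale. It has integrable variation, so its mean is zero. Consequently
\[
\E[J-J^p,N]_\infty=\frac b2\,\E\big[\,|\Delta N_T|\ \big|\ T<\infty\big]>\frac b8\ge a,
\]
which contradicts \eqref{sep}. Thus \eqref{N1} holds.

\medskip
\emph{Step 4: Revealing signs.}
Let $N\in\HH^2$ satisfy $|\Delta N|\le1/4$. We construct a finite enlargement $\GG$, a stopping time $R$ with $\P(R<\infty)\le\delta/8$, and a $\GG$-predictable process $\eta$ such that
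\begin{equation}\label{eta}
|\eta|\le2,\qquad|\eta|\ge2/3\ \text{ on }(0,R],
\end{equation}
and such that, for every $Z\in\HH^1$,
\begin{equation}\label{drift}
Z-\eta\cdot\br{Z,N}\quad\text{is a $\GG$-local martingale.}
\end{equation}
As in \cite{Jacod,FI,ADI}, we compute the drift by a change of measure on a product space.

Let $R_0=0$ and $R_k=\inf\{t>R_{k-1}:|N_t-N_{R_{k-1}}|\ge1/4\}$. Since $N$ is c\`adl\`ag and converges at infinity, almost surely $R_k=\infty$ for large $k$. Fix $l$ with $\P(R_l<\infty)\le\delta/8$ and put $R=R_l$. The martingales $N_k=N^{R_k}-N^{R_{k-1}}$ are bounded by $1/2$. For $e\in E=\{-1,1\}^l$ define
\[
L^e=\prod_{k\le l}(1+e_kN_k),\qquad\eta(\cdot,e)=\sum_{k\le l}\frac{e_k}{1+e_k(N_k)_-}\,\1_{(R_{k-1},R_k]}.
\]
Then \eqref{eta} holds. The factors of $L^e$ move on disjoint intervals, so $dL^e=L^e_-\,\eta(\cdot,e)\,dN$. Thus $L^e$ is a bounded martingale with $L^e_0=1$ and $L^e\ge2^{-l}$.

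The functions $p_e=2^{-l}L^e_\infty$ sum to one, and so define a finite enlargement. Conditionally on the $\G_0$-measurable event $\Omega\times\{e\}$, the new measure is $L^e_\infty\,d\P$. Girsanov's theorem \cite[Theorem~III.3.11]{JS} says that $Z-(1/L^e_-)\cdot\br{Z,L^e}$ is a local martingale under this measure. This is \eqref{drift}.

\medskip
\emph{Step 5: Iteration.}
We construct finite enlargements $\FF=\GG^0\subseteq\GG^1\subseteq\cdots$, each a finite enlargement of the previous one. We write $\P$ and $\E$ on all these spaces. Denote the canonical decompositions in $\GG^m$ by
\[
Y=\tilde Y_m+B_m,\qquad X^i=\tilde X^i_m+B^i_m.
\]
The drifts $B_m$ and $B^i_m$ will have integrable variation, and in Case~M all $B^i_m$ will vanish.

Suppose that $\GG^m$ has been constructed. By (F3), $\tilde Y_m$ belongs to $\HH^2$, and so does $\tilde X^i_m$ in Case~S. In Case~M, $\tilde X_m=X$ has coordinates in $\HH^1$.

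We check that \eqref{obs} holds in $\GG^m$ for the pair $(\tilde X_m,\tilde Y_m)$, with the same $\delta$. Let $T$ be good for this pair, with integrand $H$. Then $Y^T-H\cdot X$ has finite variation. By (F1) and (F2), each section $T(\cdot,e)$ is good for $Y$ in $\FF$, and hence so is $T^*=\max_eT(\cdot,e)$. Since $T\le T^*$, we get $\P(T<\infty)\ge\P(T^*<\infty)>\delta$.

Choose $a_m>m$ with $\P(\Var(B_m)>a_m/3)\le\delta/8$. Apply Step~3 in $\GG^m$ with $a=a_m$, $\varepsilon=2^{-m}$ and $n=m+1$. Then apply Step~4 to the resulting $N$, and call the enlargement $\GG^{m+1}$. By \eqref{drift},
\[
B_{m+1}=B_m+\eta\cdot\br{\tilde Y_m,N},\qquad B^i_{m+1}=B^i_m+\eta\cdot\br{\tilde X^i_m,N}.
\]
These processes have integrable variation. In Case~S, \eqref{N2} and \eqref{eta} give $\E\Var(B^i_{m+1}-B^i_m)\le2^{1-m}$ for $m\ge i$. In Case~M they give $B^i_{m+1}=0$. Therefore
\begin{equation}\label{small}
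C_i:=\sup_m\E\Var(B^i_m)<\infty,\qquad\text{and }C_i=0\text{ in Case M}.
\end{equation}

On the event where $\br{\tilde Y_m,N}_\infty\ge a_m$, $R=\infty$ and $\Var(B_m)\le a_m/3$, we have $\Var(B_{m+1})\ge2a_m/3-a_m/3$. By \eqref{N1} it follows that
\begin{equation}\label{large}
\P\big(\Var(B_{m+1})\ge a_m/3\big)\ge\delta/4.
\end{equation}

\medskip
\emph{Step 6: Passage to the limit.}
Let $E_m$ be the finite set used to pass from $\GG^m$ to $\GG^{m+1}$. The weights $p_e$ of the successive enlargements are transition probabilities. By the Ionescu Tulcea theorem they define a probability on $\Omega\times\prod_mE_m$ that extends all the previous ones. Let $S$ be the projection onto $\prod_mE_m$, and let $\GG$ be the initial enlargement of $\FF$ by $S$. It contains every $\GG^m$.

For $0\le s_0<\dots<s_k$, \eqref{small} gives
\begin{equation}\label{quasi}
\sum_{j<k}\E\Big|\E\big[X^i_{s_{j+1}}-X^i_{s_j}\ \big|\ \G^m_{s_j}\big]\Big|\le C_i.
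\end{equation}
By martingale convergence, \eqref{quasi} holds with $\F_{s_j}\vee\sigma(S)$ in place of $\G^m_{s_j}$; compare \cite{KP}. Apply this at the times $s_j+h$, use Jensen's inequality, and let $h\downarrow0$. Since $X^i$ is right-continuous in $L^1$, we obtain \eqref{quasi} with $\G_{s_j}$ in place of $\G^m_{s_j}$. Thus $X^i$ is a c\`adl\`ag $\GG$-quasimartingale, and hence a $\GG$-semimartingale. In Case~M it is a $\GG$-martingale.

Suppose that $Y$ were a $\GG$-semimartingale. Let $\psi_m$ be a $\GG^{m+1}$-predictable sign of $dB_{m+1}$. The integral $\psi_m\cdot Y$ is the same in $\GG^{m+1}$ and in $\GG$, and
\[
(\psi_m\cdot Y)_{t_0}=(\psi_m\cdot\tilde Y_{m+1})_{t_0}+\Var(B_{m+1}).
\]
By (F3), the first term on the right has $L^2$ norm at most $2\|Y\|_2$. Since $a_m\to\infty$, \eqref{large} shows that $a_m^{-1}(\psi_m\cdot Y)_{t_0}$ does not tend to $0$ in probability. But $\psi_m/a_m\to0$ uniformly, so this contradicts the dominated convergence theorem for stochastic integrals in $\GG$. Hence $Y$ is not a $\GG$-semimartingale, and (a) fails.
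\end{proof}

\section{The continuous martingale part and hypothesis (H$'$)}\label{s-app}

We now answer Q1. The criterion is that the jumps be summable on a predictable set carrying the continuous martingale part.

\begin{theorem}\label{thmKR}
For a real $\FF$-semimartingale $X$, the following are equivalent.
\begin{enumerate}[(a)]
\item $X^c$ is a semimartingale in every enlargement in which $X$ is a semimartingale.
\item In every such enlargement, the continuous martingale part of $X$ differs from $X^c$ by a process of finite variation.
\item There is a predictable set $D$ such that, almost surely,
\begin{equation}\label{crit}
\int_0^\infty(1-\1_D)\,d\br{X^c}=0\quad\text{and}\quad\sum_{s\le t}\1_D(s)\,|\Delta X_s|<\infty\ \text{ for all }t.
\end{equation}
\end{enumerate}
If $X$ is a local martingale and (c) fails, then there is an initial enlargement in which $X$ remains a local martingale, but neither $X^c$ nor $X^d$ is a semimartingale.
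\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a), and let $W$ be the continuous martingale part of $X$ in such an enlargement $\GG$. The quadratic variation of $X-X^c$ has no continuous part, so $X-X^c$ has no continuous martingale part in $\GG$. Hence the continuous $\GG$-semimartingale $X^c$ has martingale part $W$. This is (b).

If (c) holds, then $X^c-\1_D\cdot X$ has finite variation by \eqref{fv}, and (a) follows.

Conversely, suppose that $X^c-H\cdot X$ has finite variation, with $H$ as in Theorem~\ref{thmS} or Theorem~\ref{thmM}. By \eqref{fv} we have $(1-H)\cdot X^c=0$ and $\sum_{s\le t}|H_s\Delta X_s|<\infty$. So $D=\{H=1\}$ satisfies \eqref{crit}. Theorem~\ref{thmS} now shows that (a) implies (c). Theorem~\ref{thmM} and \eqref{cd} give the last assertion.
\end{proof}

\begin{corollary}[L\'evy processes]\label{levy}
Let $X=\sigma B+L$ be an $\FF$-L\'evy process, where $\sigma>0$, $B$ is a Brownian motion, and $L$ has no Gaussian component and has L\'evy measure $\nu$. Then $B$ and $L$ are semimartingales in every enlargement in which $X$ is a semimartingale if and only if
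\begin{equation}\label{nu}
\int_{|x|\le1}|x|\,\nu(dx)<\infty.
\end{equation}
If \eqref{nu} fails and $X$ is a martingale, then there is an initial enlargement in which $X$ is a martingale, but neither $B$ nor $L$ is a semimartingale.
\end{corollary}

\begin{proof}
The first condition in \eqref{crit} says that the complement of $D$ is null for $dt\,d\P$. The jump measure of $X$ has compensator $dt\,\nu(dx)$, so almost surely no jump occurs outside $D$. Thus (c) of Theorem~\ref{thmKR} holds exactly when the jumps of $X$ are summable, which is \eqref{nu}. If $X$ is a martingale, then $\E\sup_{s\le t}|X_s|<\infty$ for all $t$. It is therefore a martingale in any enlargement in which it is a local martingale.
\end{proof}

\begin{example}[Stable jumps]
Let $X=B+L$, with $L$ symmetric $\alpha$-stable and independent of $B$. Condition \eqref{nu} holds exactly when $\alpha<1$. For $1<\alpha<2$, the corollary gives an enlargement $\GG$ in which $X$ is still a martingale, while $B$ is not a semimartingale.

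The continuous martingale part $B'$ of $X$ in $\GG$ has bracket $t$, so it is a $\GG$-Brownian motion. We obtain two decompositions
\[
X=B+L=B'+L'
\]
into a Brownian motion and a purely discontinuous martingale, in $\FF$ and $\GG$ respectively. The processes $L$ and $L'$ have the same jumps, yet $L-L'$ is not of finite variation.
\end{example}

\begin{remark}
For a L\'evy martingale, the separating martingale of Step~3 can be written down. Let $J^r$ be the compensated sum of $\sgn(\Delta X_s)$ over the jumps with $r<|\Delta X_s|\le1$, and let $m_r=\int_{r<|x|\le1}|x|\,\nu(dx)$. Then $N=\frac14(m_rB/\sigma-J^r)$ satisfies
\[
|\Delta N|\le\tfrac14,\qquad\br{X,N}=0,\qquad\br{\sigma B,N}_t=\tfrac14m_rt.
\]
The signs of Step~4 push $\sigma B$ and $L$ in opposite directions by equal amounts. These amounts are unbounded as $r\downarrow0$ precisely when \eqref{nu} fails.
\end{remark}

The example of Jeulin and Yor shows that (H$'$) cannot be verified in a Brownian filtration by testing only the Brownian motion. Our last result shows that no countable family is enough, in any filtration with a local martingale of infinite variation. In the remaining filtrations, which are described in \cite{JSk}, (H$'$) holds trivially for every enlargement.

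\begin{theorem}\label{thmH}
Suppose that some $\FF$-local martingale is not of finite variation. Then for every countable family $(X^i)_{i\in\N}$ of semimartingales there is an initial enlargement in which all the $X^i$ are semimartingales, but (H$'$) fails.
\end{theorem}

\begin{proof}
Suppose not. By Theorem~\ref{thmS}, every semimartingale has the form \eqref{rep} with $H$ locally bounded. As in Step~1, we may assume that all $X^i$ are in $\HH^2$. They cannot all have finite variation. By \eqref{fv}, after relabelling, there is a $t_0$ such that
\[
\Omega_0=\big\{\br{(X^1)^c}_{t_0}>0\big\}\cup\Big\{\sum_{s\le t_0}|\Delta X^1_s|=\infty\Big\}
\]
has probability $p>0$.

Let $\mathcal D_n$ be the partition of $(0,t_0]$ into $2^n$ equal left-open intervals. For $\I\subseteq\mathcal D_n$ define the random seminorm
\[
|Z|_\I=\sum_{(s,t]\in\I}\big([Z]_t-[Z]_s\big)^{1/2}.
\]
On $\Omega_0$ we have $|X^1|_{\mathcal D_n}\to\infty$. If $A$ has finite variation, then $|A|_\I$ is at most its variation on $[0,t_0]$.

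Let $\Sigma_j$ be the set of $Y\in\HH^2$ such that, with probability at least $1-p/9$,
\begin{equation}\label{baire}
|Y|_\I\le j\Big(1+\sum_{i\le j}|X^i|_\I\Big)\qquad\text{for all $n$ and all }\I\subseteq\mathcal D_n.
\end{equation}
These sets cover $\HH^2$ by \eqref{rep}. They are closed by Fatou's lemma, applied along a subsequence with $[Y_k-Y]_\infty\to0$ a.s. By Baire's theorem, some $\Sigma_j$ contains a closed ball of radius $r>0$. Taking differences, we find that every $Y$ with $\|Y\|_2\le r$ satisfies \eqref{baire} with the right-hand side doubled, outside an event of probability at most $2p/9$.

Form $\I$ by keeping each interval of $\mathcal D_n$ with probability $q$, independently of everything else. Let $D$ be the union of the kept intervals. The mean of $\|\1_D\cdot X^i\|_2^2$ over this selection is at most $q\|X^i\|_2^2$. So we can fix $q>0$ such that, for every $n$, the selection satisfies
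\begin{equation}\label{norm}
5j^2\sum_{i\le j}\|\1_D\cdot X^i\|_2\le r
\end{equation}
with probability at least $1-p/4$.

For fixed $\omega$, the variable $|X^1|_\I$ has mean $q|X^1|_{\mathcal D_n}$ and variance at most $[X^1]_{t_0}$. By Chebyshev's inequality, for large $n$ the joint probability of $\{|X^1|_\I\ge1\}$ is at least $3p/4$. Hence some deterministic $\I$ satisfies both \eqref{norm} and $\P(|X^1|_\I\ge1)\ge p/2$.

For $e\in\{-1,1\}^j$ put $Y_e=5j^2\sum_{i\le j}e_i\,\1_D\cdot X^i$, so that $\|Y_e\|_2\le r$. Fix $\omega$, and let $i\le j$ maximize $|X^i|_\I$. Pair the vectors $e$ that differ only in the $i$th coordinate. By the triangle inequality, at least one vector in each pair satisfies
\[
|Y_e|_\I\ge5j^2|X^i|_\I\ge5j\sum_{k\le j}|X^k|_\I.
\]
Averaging over $e$, we find a fixed $e$ for which $|Y_e|_\I\ge5j\sum_{k\le j}|X^k|_\I$ and $|X^1|_\I\ge1$ hold together with probability at least $p/4$. On that event the doubled form of \eqref{baire} fails. Since $p/4>2p/9$, this is a contradiction.
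\end{proof}

\end{document}
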